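\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{innercustomlem}{Lemma}
\newenvironment{customlem}[1]
{\renewcommand\theinnercustomlem{#1}\innercustomlem}{\endinnercustomlem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}

\title{Sums of four and more unit fractions and the determinant method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a positive rational number $m/n$ has
$O_\eps\big(n^{\eps}(n^{27/23}/m+(n^2/m)^{6/11})\big)$ representations as a sum of four unit fractions. For fixed $m$ this lowers the exponent $3/2$ of Elsholtz and Planitzer to $27/23=1.173\ldots$, and it saves a power of $n$ for every size of $m$. For sums of five or more unit fractions their constant $8/5$ is likewise replaced by $27/23$. The main step is a bound for sums of three unit fractions which saves a full power of the numerator. We obtain it by combining defining sets with the determinant method.
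\end{abstract}

\maketitle

\section{Introduction}

For $k,m,n\in\NN$ let $f_k(m,n)$ denote the number of solutions of
\begin{equation}\label{eq:main}
\frac mn=\frac1{a_1}+\dots+\frac1{a_k}
\end{equation}
in positive integers $a_1\le\dots\le a_k$. This paper is about upper bounds for $f_k(m,n)$, above all for $k=4$.

For $k=3$, the case of the Erd\H{o}s--Straus equation, Browning and Elsholtz~\cite{BE} proved $f_3(m,n)\ll_\eps n^\eps(n/m)^{2/3}$. Elsholtz and Tao~\cite{ET} obtained $f_3(4,p)\ll_\eps p^{3/5+\eps}$ for primes $p$, and Elsholtz and Planitzer~\cite{EP1} extended this to $f_3(m,n)\ll_\eps n^\eps(n^3/m^2)^{1/5}$. For four fractions, the results of \cite{BE} and~\cite{EP1} give
\begin{equation}\label{eq:old1}
f_4(m,n)\ll_\eps n^\eps\bigg(\frac{n^{4/3}}{m^{2/3}}+\min\bigg\{\frac{n^{5/3}}{m^{5/3}},\frac{n^{28/17}}{m^{8/5}}\bigg\}\bigg).
\end{equation}
In \cite{EP2}, Elsholtz and Planitzer searched by computer for \emph{defining sets}, that is, sets of parameters whose values determine a solution up to $O_\eps(n^\eps)$ possibilities. This led them to
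\begin{equation}\label{eq:old2}
f_4(m,n)\ll_\eps n^\eps\min\bigg\{\frac{n^{3/2}}{m^{3/4}},\frac{n^{8/5}}{m}\bigg\}
\end{equation}
and
\begin{equation}\label{eq:old3}
f_k(m,n)\ll_\eps(kn)^\eps\bigg(\frac{k^{4/3}n^2}{m}\bigg)^{(8/5)\cdot2^{k-5}}\qquad(k\ge5).
\end{equation}
To our knowledge these are the best published bounds. The conjecture in \cite{EP2} is much stronger: it implies $f_k(m,n)\ll n^\eps$ for fixed $k$ and $m$.

Our main result is as follows.

\begin{theorem}\label{thm:four}
For $m,n\in\NN$ we have
$$f_4(m,n)\ll_\eps n^\eps\bigg(\frac{n^{27/23}}{m}+\Big(\frac{n^2}{m}\Big)^{6/11}\bigg).$$
In particular $f_4(m,n)\ll_\eps n^\eps(n^2/m)^{27/46}$.
\end{theorem}

\begin{remark}
There are no solutions unless $m\le4n$. In this range each of the bounds in \eqref{eq:old1} and \eqref{eq:old2} is $\gg(n^2/m)^{3/5}$. Since $27/46<3/5$, Theorem~\ref{thm:four} saves a power of $n$ in all five regions distinguished in~\cite{EP2}. The first term dominates for $m\le n^{21/115}$, which includes the basic case of fixed $m$. The conjectured bound $n^\eps$ remains open, and we do not reach $n^{1+\eps}$ either.
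\end{remark}

After $1/a_1$ has been subtracted, the remainder in \eqref{eq:main} has denominator $O(n^2)$, and its numerator may be as large as $n$. What matters for four fractions is therefore the decay of $f_3(m,n)$ in $m$, up to $m=n^{1/2}$. The following estimate is the heart of the paper.

\begin{theorem}\label{thm:three}
For coprime $m,n\in\NN$ we have
$$f_3(m,n)\ll_\eps n^\eps\bigg(\frac{n^{27/46}}{m}+m^{4/23}\bigg).$$
\end{theorem}

For $m\le n^{1/2}$ the first term dominates. At $m=n^{1/2}$ the bound is $n^{2/23+\eps}$, compared with $n^{1/3+\eps}$ from~\cite{BE}.

A defining set covers the solutions by curves on which certain parameters are constant. We allow general curves. When the numerator is small we use lines, found by a dissection of a hyperbola like the one in Lehman's factoring method~\cite{Leh}. Otherwise we use the determinant method of Bombieri and Pila~\cite{BP} and Heath-Brown~\cite{HB}, in the global form due to Salberger~\cite{Sal}. That large coefficients help in this method is known from Coppersmith~\cite{Cop}, Ellenberg and Venkatesh~\cite{EV} and Walsh~\cite{Wal}. The new ingredients are two spaces of functions whose determinants are divisible by a high power of $m$, and a study of poles which controls the curves of small degree. No computer calculation is needed.

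Theorem~\ref{thm:three} also improves the bounds for longer sums.

\begin{theorem}\label{thm:five}
For $m,n\in\NN$ and $k\ge5$ we have
$$f_k(m,n)\ll_{k,\eps}n^\eps\Big(\frac{n^2}{m}\Big)^{(27/23)\cdot2^{k-5}}.$$
\end{theorem}

Inserting the case $k=5$ into the lifting lemma \cite[Lemma~C]{EP1} gives \eqref{eq:old3} with $27/23$ in place of $8/5$. For representations of $1$ we obtain the following.

\begin{corollary}\label{cor:one}
Put $u_0=1$, $u_{j+1}=u_j(u_j+1)$ and $c_0=\lim_{j\to\infty}u_j^{2^{-j}}=1.5979\ldots$. For $\eps>0$ and $k\ge k(\eps)$ we have
$$f_k(1,1)<c_0^{(27/368+\eps)2^k}.$$
\end{corollary}

The same deduction from \eqref{eq:old3} gives $1/10$ instead of $27/368=0.0733\ldots$. In the other direction, $\log\log f_k(1,1)\gg k$ was proved recently in~\cite{OAI}; see Bloom and van Doorn~\cite{BvD} for an exposition.

Throughout, implied constants may depend on $\eps$, and $\eps$ may change from line to line. The letter $\ell$ denotes a prime and $v_\ell$ the $\ell$-adic valuation. Irreducibility of curves is meant over $\CC$. We often use the divisor bound: an integer $h\ne0$ has $O(|h|^\eps)$ divisors.

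\section{Patterns, parameters and defining sets}\label{sec:param}

In Sections~\ref{sec:param}--\ref{sec:aux} a \emph{solution} is a solution of \eqref{eq:main} with $k=3$, where $\gcd(m,n)=1$ and $m\le3n$. We fix a number $N\ge18n$. Since $a_1\le3n$, $a_2\le2na_1$ and $a_3\le na_1a_2$, all parameters below are at most $N^{O(1)}$.

We recall the parametrization of \cite{EP1}, with letters close to those of~\cite{ET}. Write $a_i=n_it_i$ with $n_i=\gcd(a_i,n)$. The triple $(n_1,n_2,n_3)$ is the \emph{pattern} of the solution, and there are $O(N^\eps)$ patterns. Put
$$p=n/n_1,\qquad q=n/n_2,\qquad r=n/n_3,$$
so that $m=p/t_1+q/t_2+r/t_3$ and each of these three fractions is reduced. Let $d=\gcd(t_1,t_2,t_3)$ and
$$c=\gcd(t_1,t_2)/d,\qquad a=\gcd(t_1,t_3)/d,\qquad b=\gcd(t_2,t_3)/d.$$
As the sum of the three fractions is an integer, for each prime $\ell$ the two largest of the numbers $v_\ell(t_i)$ are equal. Hence
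\begin{equation}\label{eq:param}
a_1=n_1acd,\qquad a_2=n_2bcd,\qquad a_3=n_3abd,\qquad mabcd=pb+qa+rc.
\end{equation}
Moreover $\gcd(mcd,pq)=1$, and the ordering of the $a_i$ gives $pb\ge qa\ge rc$.

Write $h=\gcd(p,q)$, $p=hp'$ and $q=hq'$. Since $c$ divides $pb+qa$ and is coprime to $h$, the numbers
$$e=\frac{p'b+q'a}{c},\qquad f=macd-p$$
are positive integers. From \eqref{eq:param} we get
\begin{gather}
he+r=mabd,\qquad bf=qa+rc,\qquad ef=mq'a^2d+p'r,\label{eq:ids}\\
mc^2d\,(ef-p'r)=q'(f+p)^2.\label{eq:surface}
\end{gather}
We have $p<macd\le3p$ and $rc\le qa$, so that $p'r\le mq'a^2d$. As $pq'$ divides $n$, it follows that
\begin{equation}\label{eq:size}
c^2def\le\frac{2q'(macd)^2}{m}\le\frac{N^2}{m}.
\end{equation}

\begin{lemma}\label{lem:def}
Fix a pattern. There are $O(N^\eps)$ solutions with prescribed values of two of $a,b,c,d$. The same holds if one of $a_1,a_2,a_3,e,f,cd,c^2d$ is prescribed.
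\end{lemma}

\begin{proof}
If two of $a,b,c,d$ are fixed, then the other two satisfy an equation $C_1XY=C_2X+C_3Y+C_4$ with integers $C_1,C_4>0$ and $C_2,C_3\ge0$. As in~\cite{BE}, we write it as $(C_1X-C_3)(C_1Y-C_2)=C_1C_4+C_2C_3$ and use the divisor bound. Each quantity in the second list determines a product involving at least two of $a,b,c,d$, so the divisor bound reduces the second claim to the first.
\end{proof}

\begin{definition}
A \emph{class} is a non-empty set $\cS$ of solutions with a common pattern, on which each of $a,b,c,d,e,f$ varies by a factor less than $2$. We attach to it one of three types, and a pair $(\gamma,\delta)$:
\begin{itemize}
\item type $c$, allowed if $c$ is constant on $\cS$, with $(\gamma,\delta)=(c,1)$;
\item type $d$, allowed if $d$ is constant on $\cS$, with $(\gamma,\delta)=(1,d)$;
\item type $0$, always allowed, with $(\gamma,\delta)=(1,1)$.
\end{itemize}
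The \emph{modulus} of the class is $M=m\gamma\delta$.
\end{definition}

Note that $\gcd(M,pq)=1$. Let $e^*,f^*$ be the values of $e,f$ at one solution in $\cS$, and put
$$g=\frac{c^2d}{\gamma^2\delta},\qquad x=\frac{e-e^*}{m\delta},\qquad y=\frac{f-f^*}{M}.$$
These are integers on $\cS$, by \eqref{eq:ids} and the definition of $f$. Here $x$ is a non-constant affine function of $a_3$, and $y$ is one of $a_1$, while $g$ is a constant multiple of $a_1a_2/a_3$.

Let $B_1,B_2,B_3$ be the minima on $\cS$ of $g$, $e/(m\delta)$ and $f/M$. Then $g\le8B_1$, $|x|\le B_2$ and $|y|\le B_3$, and \eqref{eq:size} gives
\begin{equation}\label{eq:product}
B_1B_2B_3\le N^2/M^3.
\end{equation}
In type $d$ we have $g=c^2$. Thus Lemma~\ref{lem:def} shows that
\begin{equation}\label{eq:trivial}
|\cS|\ll N^\eps\big(1+\min\{B_1,B_2,B_3\}\big),\qquad\text{and}\qquad|\cS|\ll N^\eps B_1^{1/2}\ \text{ in type }d.
\end{equation}

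\begin{remark}
For type $0$, \eqref{eq:product} and \eqref{eq:trivial} give $f_3(m,n)\ll n^\eps(1+n^{2/3}/m)$ for coprime $m,n$. Summing over $a_1$ as in Section~\ref{sec:four}, this alone yields $f_4(m,n)\ll n^\eps(n^2/m)^{2/3}$.
\end{remark}

It is convenient to measure sizes in powers of $Z=N^{1/46}$. We define $\tau$ and $\beta_i$ by
$$M=Z^{27-\tau},\qquad B_i=Z^{\beta_i}.$$
Our aim will be $|\cS|\ll Z^{\tau+\eps}$. In this notation \eqref{eq:product} reads
\begin{equation}\label{eq:sum}
\beta_1+\beta_2+\beta_3\le11+3\tau.
\end{equation}

\section{Solutions on curves of small degree}\label{sec:curves}

We use the following form of the Bombieri--Pila bound, due to Binyamini, Cluckers and Novikov \cite[Theorem~2]{BCN}.

\begin{customlem}{A}\label{lem:BCN}
Let $l\ge2$ and $H\ge2$. An irreducible curve of degree $\kappa$ in $\CC^l$ contains $O_l\big(\kappa^2H^{1/\kappa}(\log H)^{O(1)}\big)$ points of $\ZZ^l\cap[-H,H]^l$. The exponent of the logarithm is absolute.
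\end{customlem}

In two situations the divisor bound gives much more.

\begin{lemma}\label{lem:divisor}
Let $H\ge2$.
\begin{enumerate}
\item[(i)] Let $R\in\CC(X)$ have degree at most $\kappa$ and not be a polynomial. Then there are $O_\kappa(H^\eps)$ integers $z\in[-H,H]$ for which $R(z)$ is an integer in $[-H,H]$.
\item[(ii)] Let $\cC\subset\CC^3$ be an irreducible curve of degree at most $\kappa$ on which the coordinate $X_1$ has no zero. Then $X_1$ takes $O_\kappa(H^\eps)$ values on $\cC\cap\ZZ^3\cap[-H,H]^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $R=U/V$ in lowest terms. We may assume that there are $2\kappa+1$ such integers $z$. Consider the linear equations $U_1(z)=R(z)V_1(z)$ at these points, in unknown polynomials with $\deg U_1\le\deg U$ and $\deg V_1\le\deg V$. They force $U_1V=UV_1$, so their solutions are the scalar multiples of $(U,V)$. By Cramer's rule we may therefore take $U,V\in\ZZ[X]$ with coefficients of size $H^{O_\kappa(1)}$. If $R(z)\in\ZZ$, then $V(z)$ divides the non-zero resultant of $U$ and $V$. As $V$ is not constant, the claim follows.

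(ii) The curve is cut out by equations of degree at most $\kappa$. By the Nullstellensatz with degree bounds (see~\cite{Kol}), there is a polynomial $\chi$ of degree $O_\kappa(1)$ with $X_1\chi=1$ on $\cC$. Evaluating at the integer points in question gives a soluble linear system for the $O_\kappa(1)$ coefficients of $\chi$, with integer entries of size $H^{O_\kappa(1)}$. By Cramer's rule it has a rational solution with a common denominator of size $H^{O_\kappa(1)}$. Every value of $X_1$ divides this denominator.
\end{proof}

Our first application is a covering by lines.

\begin{lemma}\label{lem:lines}
A class $\cS$ of type $c$ or $d$ satisfies $|\cS|\ll N^\eps\big(1+(NB_3/M)^{1/4}\big)$.
\end{lemma}

\begin{proof}
Let $z=d$ in type $c$, and $z=c$ in type $d$. Then $f=Maz-p$, and the pair $(a,z)$ determines the solution. Suppose that $a\asymp A$ and $z\asymp V$ on $\cS$. We have
$$0<az-p/M\le2B_3,\qquad B_3\ll AV\ll N/M.$$
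It suffices to prove the lemma with $AV$ in place of $N/M$. If $B_3^3\le AV$, this follows from \eqref{eq:trivial}. So let $B_3^3>AV$ and put $\eta=B_3/(AV)$.

Split the range of $a$ into $O(\eta^{-1/2})$ intervals of length $L_1=A\eta^{1/2}$. Over each of them, the points $(a,z)$ lie within vertical distance $O(L_2)$ of a tangent to the hyperbola $az=p/M$, where $L_2=V\eta$. Let $\lambda$ be the slope of this tangent. By Minkowski's linear forms theorem there is $(h_1,h_2)\in\ZZ^2\setminus\{0\}$ with
$$|h_1+\lambda h_2|\le(L_2/L_1)^{1/2},\qquad|h_2|\le(L_1/L_2)^{1/2}.$$
Then $h_1a+h_2z=(h_1+\lambda h_2)a+h_2(z-\lambda a)$ takes $O(1+(L_1L_2)^{1/2})$ values on our points. Altogether $\cS$ is covered by
$$\ll\eta^{-1/2}+(AV)^{1/2}\eta^{1/4}\ll(AVB_3)^{1/4}$$
lines.

On a line where $a$ or $z$ is constant we use Lemma~\ref{lem:def}. On any other line we parametrize the integer points linearly. Then $b=(qa+rc)/(Maz-p)$ has a non-zero numerator of degree at most $1$ and a denominator of degree $2$, so Lemma~\ref{lem:divisor}(i) applies. Thus each line carries $O(N^\eps)$ solutions.
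\end{proof}

A solution is determined by the point $(a_1,a_3)$. We next count the solutions for which this point lies on a given curve. For a class $\cS$ put
\begin{equation}\label{eq:rho}
\rho=\begin{cases}
\min\big\{\beta_1/2,\ \beta_2/3,\ (\beta_1+\beta_2+\beta_3)/8.8\big\}&\text{in type }c,\\
\min\big\{\beta_1/2,\ \beta_2/2,\ (\beta_1+\beta_2+\beta_3)/7.8\big\}&\text{in types }d\text{ and }0.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:curve}
Let $\cS$ be a class with $\beta_1,\beta_2,\beta_3\ge1$, and let $\cC$ be an irreducible plane curve of degree at most $\kappa$. Then $O_\kappa(Z^{\rho+\eps})$ solutions in $\cS$ satisfy $(a_1,a_3)\in\cC$.
\end{lemma}

\begin{proof}
We may assume that $\cC$ contains a solution. Then $a_1$, $a_3$, $a_2=(m/n-1/a_1-1/a_3)^{-1}$ and $g$ are non-zero rational functions on $\cC$ of degree $O_\kappa(1)$. If one of them is constant, Lemma~\ref{lem:def} applies. Suppose next that one of them, say $z$, has degree $1$. Then the $a_i$ are non-constant rational functions of $z$. They cannot all be polynomials, as we see by letting $z\to\infty$ in \eqref{eq:main}. So Lemmas~\ref{lem:divisor}(i) and~\ref{lem:def} leave $O_\kappa(N^\eps)$ solutions. From now on all four functions have degree at least $2$.

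For a place $P$ of the function field of $\cC$, let $\nu_P$ denote the order of the pole at $P$, counted negatively at a zero. Define $\rho_0$ by
$$\frac1{\rho_0}=\sum_P\max\Big\{0,\frac{\nu_P(g)}{\beta_1},\frac{\nu_P(a_3)}{\beta_2},\frac{\nu_P(a_1)}{\beta_3}\Big\}.$$
Let $J$ be large and $j_i=\lceil J/\beta_i\rceil$. The map $(g^{j_1},x^{j_2},y^{j_3},x,y)$ sends $\cC$ birationally to a curve in $\CC^5$. The degree of this curve is the number of poles of a generic linear combination of the coordinates. It is therefore at least $J/\rho_0$, and it is $O_{\kappa,J}(1)$. The solutions are sent to integer points of size $O_J(Z^{J+92})$, since $\beta_i\le92$. Taking $J$ large in terms of $\eps$, we see from Lemma~\ref{lem:BCN} that there are $O_\kappa(Z^{\rho_0+\eps})$ of them.

It remains to estimate $\rho_0$. Clearly $\beta_i\ge2\rho_0$ for each $i$. We claim that at least one of
\begin{equation}\label{eq:alternatives}
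\frac1{\rho_0}\ge\frac2{\beta_2}+\frac2{\beta_3},\qquad
\frac1{\rho_0}\ge\frac2{\beta_1}+\frac1{\beta_3},\qquad
\frac1{\rho_0}\ge\frac1{\beta_1}+\frac2{\beta_3}
\end{equation}
holds. Recall that $\nu_P(g)=\nu_P(a_1)+\nu_P(a_2)-\nu_P(a_3)$. Also, by \eqref{eq:main}, at a common pole of two of the $a_i$ the third takes the value $n/m$.

If $a_1$ and $a_3$ have no common pole, the first inequality holds. So let $P_1$ be a common pole of $a_1$ and $a_3$. If $a_1$ and $a_2$ have a common pole $P_2$, then $P_2\ne P_1$ and $\nu_{P_2}(g)\ge2$, which gives the second inequality.

Finally suppose that $a_1$ and $a_2$ have no common pole. If some pole of $a_2$ is a pole of $g$, the third inequality holds. Otherwise $\nu_P(a_1)\le0$ and $\nu_P(g)\le0$ at every pole $P$ of $a_2$. If $\nu_P(a_1)<0$, then \eqref{eq:main} would give $\nu_P(a_3)=\nu_P(a_1)$ and hence $\nu_P(g)=\nu_P(a_2)>0$. So $\nu_P(a_1)=0$ and $\nu_P(a_3)\ge\nu_P(a_2)$. Thus $a_3$ has poles of total order at least $2$ away from those of $a_1$, and the first inequality holds. This proves the claim.

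By Cauchy's inequality, \eqref{eq:alternatives} implies
$$\beta_2+\beta_3\ge8\rho_0\qquad\text{or}\qquad\beta_1+\beta_3\ge(1+\sqrt2)^2\rho_0\ge5.8\rho_0.$$
Hence $\beta_1+\beta_2+\beta_3\ge7.8\rho_0$, which settles types $d$ and $0$. If $a_3$ has degree at least $3$, then $\beta_2\ge3\rho_0$ and we even get $\beta_1+\beta_2+\beta_3\ge8.8\rho_0$.

In type $c$, consider the functions $d=g$, $a=a_1/(n_1cd)$ and $b=a_2/(n_2cd)$. They map $\cC$ birationally to a curve $\cC'\subset\CC^3$ of degree $O_\kappa(1)$. If one of $a,b,d$ has no zero on $\cC'$, then Lemmas~\ref{lem:divisor}(ii) and~\ref{lem:def} leave $O_\kappa(N^\eps)$ solutions. Otherwise $a_3=n_3abd$ has at least three zeros, counted with multiplicity, because $a,b,d$ are all regular on $\cC'$. Thus $a_3$ has degree at least $3$, and the proof is complete.
\end{proof}

\section{Auxiliary curves}\label{sec:aux}

In this section $\cS$ is a class with $\beta_1,\beta_2,\beta_3\ge1$. We say that a real number $w$ is \emph{admissible} for $\cS$ if, for every $\eps>0$, the points $(a_1,a_3)$ of $\cS$ lie on a plane curve of degree $O(Z^{w^++\eps})$, where $w^+=\max\{w,0\}$. The curve may be reducible.

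\begin{lemma}\label{lem:count}
If $w$ is admissible for $\cS$, then $|\cS|\ll Z^\eps\big(Z^{2w^+}+Z^{w^++\rho}\big)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:BCN}, a component of degree $\kappa>1/\eps$ carries $O(\kappa^2N^{O(\eps)})$ solutions. These components give the first term. For each of the others we use Lemma~\ref{lem:curve}.
\end{proof}

The next lemma is a version of Salberger's global determinant method. We include a proof, since we need to choose the functions freely. We shall use the following fact about Smith normal forms. If an $s\times s$ matrix over $\ZZ_\ell$ is congruent modulo $\ell^j$ to a matrix of rank at most $s'$, then at least $s-s'$ of its elementary divisors are divisible by $\ell^j$.

\begin{lemma}\label{lem:det}
Let $G\in\ZZ[X_1,X_2,X_3]$ have degree at most $4$ and be absolutely irreducible modulo every prime $\ell\nmid Mpq$. Suppose that the solutions in $\cS$ are represented by integer zeros of $G$, and that $a_1,a_3$ are polynomials of degree at most $3$ in $X_1,X_2,X_3$.

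Let $\sigma>0$ be fixed and $\lambda=O(1)$. Suppose that for every $K\in\NN$ there are $s=\sigma K^2+O(K)$ integer polynomials $\phi_1,\dots,\phi_s$ of degree $O(K)$, linearly independent modulo $G$, with the following property. Whenever $P_1,\dots,P_s\in\cS$ and $\Delta=\det(\phi_i(P_j))\ne0$, the largest divisor $\Delta'$ of $\Delta$ coprime to $Mpq$ satisfies
\begin{equation}\label{eq:upper}
\log\Delta'\le\lambda K^3\log Z+O(K^3+K^2\log N).
\end{equation}
Then $3\lambda/(2\sigma)^{3/2}$ is admissible for $\cS$.
\end{lemma}

\begin{proof}
Let $\ell\nmid Mpq$ and $j\ge1$, and group the points $P_1,\dots,P_s$ according to their residues modulo $\ell$. At a non-singular residue, Hensel's lemma expresses one coordinate as a power series over $\ZZ_\ell$ in the other two. Modulo $\ell^j$, each $\phi_i$ then agrees on this group with a polynomial of degree less than $j$ in two variables. So the corresponding columns are congruent to a matrix of rank at most $\binom{j+1}2$. At a singular residue we truncate the Taylor expansion in all three variables. The polynomials of degree less than $j$ span a space of dimension at most $4\binom{j+1}2$ modulo $G$, and this bounds the rank.

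By the Lang--Weil estimate~\cite{LW} there are $\ell^2+O(\ell^{3/2})$ residues, and $O(\ell)$ of them are singular. Hence the whole matrix is congruent modulo $\ell^j$ to one of rank at most $W\binom{j+1}2$, where $W=\ell^2(1+O(\ell^{-1/2}))$. Therefore
$$v_\ell(\Delta)\ge\sum_{j\ge1}\max\Big\{0,\,s-W\binom{j+1}2\Big\}\ge\frac{(2s)^{3/2}}{3\sqrt W}-2s.$$
We multiply by $\log\ell$ and sum over $\ell\le K$ with $\ell\nmid Mpq$. Since $\sum_{\ell\mid Mpq}(\log\ell)/\ell\ll\log\log N$, Mertens' estimate gives
$$\log\Delta'\ge\tfrac13(2\sigma)^{3/2}K^3\big(\log K-O(\log\log N)\big).$$

Put $w=3\lambda/(2\sigma)^{3/2}$ and $K=\lceil Z^{w^++\eps}\rceil$. We may assume that $N$ is large in terms of $\eps$. Then the last inequality contradicts \eqref{eq:upper}, so every $\Delta$ vanishes. Hence some non-trivial linear combination of the $\phi_i$ vanishes on $\cS$. It is not divisible by $G$, so by B\'ezout's theorem it meets the surface $G=0$ in a curve of degree $O(K)$. The image of this curve under $(a_1,a_3)$ lies in a plane curve of degree $O(K)$.
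\end{proof}

We apply this to two surfaces. The first comes from \eqref{eq:param}.

\begin{lemma}\label{lem:first}
If $\cS$ has type $c$, then $(21\tau-15-4\beta_1)/32$ is admissible.
\end{lemma}

\begin{proof}
We take $G=Mabd-pb-qa-rc$ in the variables $a,b,d$. It is linear in $d$, with coprime coefficients modulo every $\ell\nmid Mpq$, so it is absolutely irreducible modulo these primes.

Put $D=Md$ and $R=\ZZ[a,b,D]/(abD-pb-qa-rc)$. With $f=aD-p$ we have in $R$
$$aD=f+p,\qquad bf=qa+rc.$$
Let $\Lambda\subset R$ be the group generated by the monomials of degree at most $K$ in $a,b,D,f$. By these two relations, $\Lambda$ is generated by
$$a^ib^j,\quad a^if^j,\quad D^ib^j,\quad D^if^j\qquad(i+j\le K).$$
These are $s=2K^2+2K+1$ distinct monomials, and we take them as the $\phi_i$. As polynomials in $a,b,D$ they have distinct leading monomials, none divisible by $abD$. So they are linearly independent modulo $G$ and form a basis of $\Lambda$.

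Each of $a,b,D,f$ occurs in $\prod\phi_i$ with exponent $K^3/3+O(K^2)$. On $\cS$ we have $aD\le3p$ and $bf\le2qa$, and $B_1$ is the least value of $d$. Thus $abDf\le N^3/(MB_1)$, and
\begin{equation}\label{eq:arch}
\log|\Delta|\le\tfrac13K^3\log\frac{N^3}{MB_1}+O(K^3+K^2\log N).
\end{equation}

Now let $\ell\mid M$ and $v=v_\ell(M)$, so that $\ell\nmid pq$. Let $s_j$ be the number of elementary divisors of $(\phi_i(P_l))$ which are divisible by $\ell^{vj}$. Then $v_\ell(\Delta)\ge v\sum_{j\ge1}s_j$.

First let $j\le K$. On $\cS$ we have
$$b=\frac{qa+rc}{aD-p}\equiv-(qa+rc)\sum_{l<j}\frac{(aD)^l}{p^{l+1}}\pmod{\ell^{vj}}.$$
So each of $a,b,D,f$ is congruent to a $\ZZ_\ell$-linear combination of monomials $a^iD^l$ with $i\le l+1$. Hence every $\phi_i$ is congruent to a combination of those with $l<j$ and $i\le l+K$. This gives
$$s_j\ge s-Kj-j(j+1)/2.$$

Next let $K<j\le3K/2$. The elements $D$, $\xi=aD=f+p$ and $\zeta=abD=pb+qa+rc$ have degree $1$ in $a,b,D,f$. The element
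$$\omega=a^2bD^3=pD\zeta+q\xi^2+rcD\xi$$
has degree $2$. Therefore $\Lambda$ contains the $\binom{3K-2j+2}{2}$ elements
$$\omega^{j-K}D^{i_0}\xi^{i_1}\zeta^{i_2}\qquad(i_0+i_1+i_2=3K-2j).$$
They are equal to $D^j$ times distinct monomials in $a$ and $b$. The ring $R/\ell R$ is a domain in which $D\ne0$ and $a,b$ are algebraically independent. So these elements are independent in $\Lambda/\ell\Lambda$, and they extend to a basis of $\Lambda\otimes\ZZ_\ell$. Their values on $\cS$ are divisible by $\ell^{vj}$, whence $s_j\ge(3K-2j)^2/2$.

Summing over both ranges, we get
$$\sum_js_j\ge\Big(\frac43+\frac1{12}\Big)K^3-O(K^2)=\frac{17}{12}K^3-O(K^2).$$
Together with \eqref{eq:arch}, this proves \eqref{eq:upper} with
$$\lambda=\tfrac13\big(138-(27-\tau)-\beta_1\big)-\tfrac{17}{12}(27-\tau)=\tfrac1{12}(21\tau-15-4\beta_1).$$
Now apply Lemma~\ref{lem:det} with $\sigma=2$.
\end{proof}

The second surface comes from \eqref{eq:surface}, and it is available for all three types.

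\begin{lemma}\label{lem:second}
Put $\Theta=70\tau-142-10\beta_1-6\beta_2$. Then $\Theta/63$ is admissible in types $c$ and $0$, and $\Theta/89$ is admissible in type $d$.
\end{lemma}

\begin{proof}
The numbers $y_0=(f^*+p)/M$ and $k_0=\gamma(e^*f^*-p'r)/M$ are integers, by the definition of $f$ and \eqref{eq:ids}. Substituting $\gamma e=\gamma e^*+Mx$ and $f=f^*+My$ into \eqref{eq:surface}, we find that $\cS$ lies on the surface
$$G(g,x,y)=g\,(Mxy+f^*x+\gamma e^*y+k_0)-q'(y+y_0)^2=0.$$
The polynomial $G$ is primitive because $\gcd(M,f^*)=1$. It is linear in $x$, with leading coefficient $g(My+f^*)$. At $g=0$, $y=-f^*/M$ its constant coefficient equals $-q'p^2/M^2$. Modulo a prime $\ell\nmid Mpq$ the two coefficients are therefore coprime, and $G$ is absolutely irreducible. The same arguments apply to $G(c^2,x,y)$.

Identify a monomial $g^ix^jy^l$ with $(i,j,l)$, and let
\begin{align*}
\cM&=\{0\le i\le K,\ 0\le j\le K+i,\ 0\le l\le2K-i\},\\
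\cM'&=\{0\le i\le K-1,\ 0\le j\le K+i,\ 0\le l\le2K-2-i\}.
\end{align*}
Write $\ZZ\cM$ for the group generated by $\cM$. Then $G\cdot\ZZ\cM'\subset\ZZ\cM$. We take as the $\phi_i$ the monomials in $\cM\setminus gxy\cM'$, that is, those in $\cM$ with $ijl=0$. The leading term of $G$ in the lexicographic order with $g>x>y$ is $Mgxy$. Hence the $\phi_i$ are linearly independent modulo $G$.

Since $G$ is primitive, $\Lambda=\ZZ\cM/(G\cdot\ZZ\cM')$ is torsion-free, of rank $s=|\cM|-|\cM'|$. The coefficients of the monomials in $gxy\cM'$ in the polynomials $G\cdot\cM'$ form a triangular matrix with diagonal entries $M$. So the $\phi_i$ generate a subgroup of index $M^{|\cM'|}$ in $\Lambda$. Evaluation at a point of $\cS$ is a homomorphism $\Lambda\to\ZZ$, and therefore $M^{|\cM'|}$ divides $\Delta$.

We have
$$|\cM'|=K^3\int_0^1(1+t)(2-t)\,dt+O(K^2)=\tfrac{13}6K^3+O(K^2).$$
The three faces $i=0$, $j=0$ and $l=0$ give $s=(2+\frac32+\frac32)K^2+O(K)$, so $\sigma=5$. Up to $O(K^2)$, the exponents of $g$, $x$ and $y$ in $\prod\phi_i$ are
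$$\big(\tfrac23+\tfrac56\big)K^3=\tfrac32K^3,\qquad\big(1+\tfrac76\big)K^3=\tfrac{13}6K^3,\qquad\big(2+\tfrac76\big)K^3=\tfrac{19}6K^3.$$
By \eqref{eq:sum},
$$9\beta_1+13\beta_2+19\beta_3-13(27-\tau)\le\Theta,$$
so \eqref{eq:upper} holds with $\lambda=\Theta/6$. Lemma~\ref{lem:det} shows that $\Theta/(20\sqrt{10})$ is admissible, and $20\sqrt{10}>63$.

In type $d$ we have $g=c^2$, and we use $G(c^2,x,y)$ in the variables $c,x,y$. We replace $\cM$ by $\cM\cup c\cM$ and $\cM'$ by $\cM'\cup c\cM'$. The argument is unchanged, except that $\sigma$ and $\lambda$ are both doubled. Hence $\Theta/(40\sqrt5)$ is admissible, and $40\sqrt5>89$.
\end{proof}

\section{Upper bounds on sums of 3 and 4 unit fractions}\label{sec:four}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
We may assume $m\le3n$. Put $N=18\max\{n,m^2\}$, so that $m\le Z^{23}$. It suffices to show that $f_3(m,n)\ll Z^{27+\eps}/m$.

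We divide the solutions with $mc\le Z^{25}$ into classes of type $c$. Of the others, those with $md\le Z^{23}$ are divided into classes of type $d$, and the rest into classes of type $0$. By dyadic subdivision this needs $O(N^\eps)$ classes for each value of $M$. Since $m\mid M$, it is enough to prove for each class that
$$|\cS|\ll Z^{27+\eps}/M=Z^{\tau+\eps}.$$
We have $\tau\ge2$ in type $c$, and $\tau\ge4$ in the other two types. By \eqref{eq:trivial} we may assume that $\beta_1,\beta_2,\beta_3>\tau$, and that $\beta_1>2\tau$ in type $d$. From \eqref{eq:sum} and \eqref{eq:rho} we get $\rho\le\tau$ in every type. In view of Lemma~\ref{lem:count}, it therefore suffices to find an admissible $w$ with
$$2w\le\tau\qquad\text{and}\qquad w+\rho\le\tau.$$
We do this in all cases but the first, where we use lines.

\smallskip
\noindent\emph{Type $c$ with $\tau\ge15$.} By \eqref{eq:sum} we have $\beta_3\le11+\tau$. Lemma~\ref{lem:lines} gives the exponent
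$$\frac{19+\tau+\beta_3}4\le\frac{30+2\tau}4\le\tau.$$

\noindent\emph{Type $c$ with $6\le\tau\le15$.} Take $w$ from Lemma~\ref{lem:first}. Since $\beta_1>\tau$, we have $2w\le(17\tau-15)/16\le\tau$. Since $\beta_1\ge2\rho$ and $\rho\le(11+3\tau)/8.8$, we have
$$w+\rho\le\frac{21\tau-15+24\rho}{32}\le\frac{15+321\tau/11}{32}\le\tau.$$

\noindent\emph{Type $c$ with $2\le\tau\le6$.} Take $w=\Theta/63$. Then $2w\le2(54\tau-142)/63\le\tau$. Since $\beta_1\ge2\rho$, $\beta_2\ge3\rho$ and $25\rho\le3(11+3\tau)$, we have
$$w+\rho\le\frac{70\tau-142+25\rho}{63}\le\frac{79\tau-109}{63}\le\tau.$$

\noindent\emph{Type $d$.} Take $w=\Theta/89$. Using $\beta_1>2\tau$ and $\beta_2>\tau$, we obtain
$$w\le\frac{44\tau-142}{89}\le\frac{\tau-3}2,\qquad\rho\le\frac{11+3\tau}{7.8}\le\frac{\tau+3}2.$$

\noindent\emph{Type $0$.} Here $mc>Z^{25}$ and $md>Z^{23}$, so $g=c^2d>Z^{73}/m^3$. This means $\beta_1>3\tau-8$. By \eqref{eq:sum} it follows that $\beta_2+\beta_3<19$, and so $4\le\tau<10$. Take $w=\Theta/63\le(40\tau-62-6\beta_2)/63$. Then $2w\le2(34\tau-62)/63\le\tau$. Since $\beta_2\ge2\rho$ and $51\rho\le72+20\tau$, we have
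$$w+\rho\le\frac{40\tau-62+51\rho}{63}\le\frac{60\tau+10}{63}\le\tau.\qedhere$$
\end{proof}

\begin{remark}
The exponent $27/46$ is set by the first two cases, which meet at $\tau=\beta_1=\beta_2=15$, $\beta_3=26$. There Lemmas~\ref{lem:lines} and~\ref{lem:first} give the same bound. We do not claim that the spaces of functions used above are the best possible.
\end{remark}

For the few values of $a_1$ which leave a very small numerator, the following consequence of Lemma~\ref{lem:lines} is better than Theorem~\ref{thm:three}.

\begin{lemma}\label{lem:small}
For all $m,n\in\NN$ we have $f_3(m,n)\ll n^{6/11+\eps}$.
\end{lemma}

\begin{proof}
Multiplying the denominators by $m$ shows that $f_3(m,n)\le f_3(1,n)$. So let $m=1$, $N=18n$ and $T=N^{6/11}$. By Lemma~\ref{lem:def}, there are $O(N^\eps T)$ solutions with $\min\{e,f,cd\}\le T$. We divide the others into classes of type $c$ if $c\le d$, and of type $d$ otherwise. Then $M=\min\{c,d\}$ and $c^2d\ge M^2(cd)^{1/2}$. Thus \eqref{eq:size} gives $fM^2\le N^2T^{-3/2}$, and in particular $M\le T$. By Lemma~\ref{lem:lines}, each class has
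$$\ll N^\eps\big(1+(N^3T^{-3/2})^{1/4}/M\big)\ll N^\eps T/M$$
elements. Summing over $M$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Cancelling a common factor of $m$ and $n$ does not increase the claimed bound. So let $\gcd(m,n)=1$ and $m\le4n$. For $n/m<a_1\le4n/m$, write $m/n-1/a_1=m'/n'$ in lowest terms. Then
\begin{equation}\label{eq:step}
\delta_1m'=ma_1-n,\qquad\delta_1n'=na_1,\qquad\text{where }\delta_1=\gcd(ma_1-n,na_1).
\end{equation}
We have $m'\le3n$, $n'\le4n^2/m$ and $f_4(m,n)\le\sum_{a_1}f_3(m',n')$.

Since $n^2=m\cdot na_1-n(ma_1-n)$, the number $\delta_1$ divides $n^2$. We may thus fix $\delta_1$ at the cost of a factor $n^\eps$. Then $m'$ determines $a_1$, and $m'$ lies in a single residue class modulo $m$. At most one value of $m'$ is at most $m$, and by Lemma~\ref{lem:small} it contributes $O(n^\eps(n^2/m)^{6/11})$. For the other values Theorem~\ref{thm:three} gives $f_3(m',n')\ll n^{27/23+\eps}/m'$. The sum of $1/m'$ over these values is $O(m^{-1}\log2n)$, which proves the theorem.
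\end{proof}

\section{Upper bounds on sums of $k\ge5$ unit fractions}\label{sec:five}

We follow the lifting idea of Browning and Elsholtz~\cite{BE}. For $k=5$, however, we remove two fractions at once, since summing Theorem~\ref{thm:four} over $a_1$ would lose too much.

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Let $k=5$. We may assume $\gcd(m,n)=1$ and $m\le5n$. Put $X=n^2/m$ and $\theta=27/46$. Define $m',n',\delta_1$ by \eqref{eq:step}, and in the same way write $m'/n'-1/a_2=m''/n''$ in lowest terms, with
$$\delta_2m''=m'a_2-n',\qquad\delta_2n''=n'a_2.$$
Then $\delta_1\mid n^2$ and $\delta_2\mid n'^2$. From $n'\le5X$ and $a_2\le4n'/m'$ we get
$$\delta_2m''\ll X,\qquad n''\ll\frac{X^2}{m'\delta_2}.$$
By Theorem~\ref{thm:three},
\begin{equation}\label{eq:five}
f_5(m,n)\ll n^\eps\sum_{a_1,a_2}\bigg(\frac{X^{2\theta}}{(m'\delta_2)^\theta m''}+(m'')^{2\theta-1}\bigg).
\end{equation}

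The identity
$$(ma_1-n)(ma_2-n)=n^2+m\delta_1\delta_2m''$$
shows that each value of $\delta_2m''$ comes from $O(n^\eps)$ pairs $(a_1,a_2)$. So the second summand in \eqref{eq:five} contributes $O(n^\eps X^{2\theta})$.

For the first summand, consider the pairs with $m'\asymp U$, $\delta_2\asymp V$ and $m''\asymp W$. By what we have just seen, there are $O(n^\eps VW)$ of them. There are also $O(n^\eps UW)$, because $m'$ and $m''$ leave $O(n^\eps)$ choices for $\delta_1$ and $\delta_2$. Their number is thus $O(n^\eps(UV)^{1/2}W)$. As $\theta>1/2$, they contribute
$$\ll n^\eps X^{2\theta}(UV)^{1/2-\theta}\ll n^\eps X^{2\theta}.$$
Summing over dyadic ranges proves the case $k=5$.

Now suppose that $f_k(m,n)\ll_kn^\eps(n^2/m)^\lambda$ for all $m,n$, where $\lambda>1$. Summing over $n/m<a_1\le(k+1)n/m$, with $u=ma_1-n$, we obtain
$$f_{k+1}(m,n)\le\sum_{a_1}f_k(u,na_1)\ll_kn^\eps\Big(\frac{n^2}m\Big)^{2\lambda}\sum_{u\ge1}u^{-\lambda}\ll_kn^\eps\Big(\frac{n^2}m\Big)^{2\lambda}.$$
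The theorem follows by induction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:one}]
By a theorem of Curtiss~\cite{Cur}, a sum of $j$ unit fractions which is less than $1$ is at most $1-1/u_j$. Hence every representation of $1$ with $k$ terms satisfies $a_j\le ku_{j-1}$. The sequence $u_j^{2^{-j}}$ is increasing, so $u_j\le c_0^{2^j}$.

Fix $L\ge5$, let $k>L$ and put $H=k^kc_0^{2^{k-L}}$. There are at most $H$ choices for $a_1,\dots,a_{k-L}$, and each leaves a fraction with denominator at most $H$. Theorem~\ref{thm:five} gives
$$f_k(1,1)\ll_LH^{2+(27/23)\cdot2^{L-4}}=c_0^{(27/368+2^{1-L})2^k+O_L(k\log k)}.$$
It remains to choose $L$ large in terms of $\eps$.
\end{proof}

\end{document}
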